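\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Torsion over most quadratic fields]{Torsion subgroups of elliptic curves over most quadratic fields and power savings towards a conjecture of Granville}
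\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how often a given group is the torsion subgroup of an elliptic curve over $\Q(\sqrt d)$, for squarefree $d$ with $|d|<B$. For $\Z/16\Z$, Granville's conjecture predicts about $B^{1/3}$ such fields, while the known upper bound saves only a power of $\log B$. Assuming GRH, we prove the bound $B^{1-c/\log\log\log B}$. This improves to $B^{5/6+\eps}$ once integers with abnormally many prime factors are removed, and to $B^{1/2+\eps}$ for prime $|d|$. The proof uses a Mordell--Weil sieve that is uniform in a family of twists. Under GRH it also gives a power saving for the number of quadratic fields over which any non-hyperelliptic curve gains a point. Without GRH, we deduce from recent results the list of torsion subgroups over $100\%$ of quadratic fields.
\end{abstract}

\maketitle

\section{Introduction}

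For a number field $K$, let $\Phi(K)$ be the set of groups that occur as $E(K)_{tors}$ for some elliptic curve $E/K$. Mazur \cite{Maz} showed that $\Phi(\Q)$ has $15$ members. By the work of Kamienny, Kenku and Momose \cite{Kam,KM}, exactly $11$ more groups appear as $K$ ranges over the quadratic fields.

Mazur's groups occur over each quadratic field \cite[Section 2]{Trb}, and the Weil pairing confines three of the others to $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. The eight groups that remain correspond to the following modular curves:
\begin{align*}
\text{genus } 1 &: \ X_1(11),\ X_1(14),\ X_1(15),\ X_1(2,10),\ X_1(2,12);\\
\text{genus } 2 &: \ X_1(13),\ X_1(16),\ X_1(18).
\end{align*}
Extending work of Kamienny--Najman \cite{KN}, Krumm \cite{Kru} and Trbovi\'c \cite{Trb}, Banwait and Derickx \cite{BD} computed $\Phi(\Q(\sqrt d))$ for $|d|<800$. They also asked how the sets
\[ T_B(N):=\{\,|d|<B \text{ squarefree} : \Z/N\Z\in\Phi(\Q(\sqrt d))\,\} \]
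grow for $N=13$, $16$ and $18$. A conjecture of Granville \cite{Gra} predicts that $|T_B(N)|$ has order $B^{1/3}$.

Upper bounds are hard to obtain, because no height bound is known for the points involved. Even under the $abc$-conjecture, Granville's upper bound is trivial in genus $2$. For $N=16$ there is the further difficulty that every twist of the modular curve has a rational point, so no $d$ is excluded locally. The best result that we know of is the following.

\begin{theorem}[Barcau--Turcas, Theorem 1.1 in \cite{BT}]\label{thm:BT}
Let $C/\Q$ be a curve of genus at least $2$. For some $\delta>0$, the number of squarefree $d$ with $|d|<B$ and $C(\Q(\sqrt d))\ne C(\Q)$ is $O(B/(\log B)^\delta)$.
\end{theorem}

Our main result replaces this logarithmic saving by one that is nearly a power of $B$. Throughout, \textbf{GRH} means the Riemann hypothesis for all Dedekind zeta functions.\footnote{A proof of GRH is reported in \cite[Section 1.3]{Yap}. We have not checked that it covers the zeta functions needed here, so we keep GRH as a hypothesis.} We write $\omega(d)$ for the number of prime factors of $d$, and $\log_2$, $\log_3$ for iterated logarithms. The parameter $B$ is large and $\eps>0$ is arbitrary.

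\begin{theorem}\label{thm:main}
Assume GRH.
\begin{enumerate}
\item There is a constant $c>0$ such that $|T_B(16)|\ll B^{1-c/\log_3B}$.
\item The number of $d\in T_B(16)$ with $\omega(d)\le \log B/(\log_2B)^2$ is $O_\eps(B^{5/6+\eps})$.
\item The number of $d\in T_B(16)$ with $|d|$ prime is $O_\eps(B^{1/2+\eps})$.
\end{enumerate}
\end{theorem}

The restriction in (2) is mild: a typical $d$ has about $\log_2B$ prime factors, and no $d$ has more than $(1+o(1))\log B/\log_2B$.

The argument applies to a large class of curves. Let $\pi:C\to Y$ be a double cover over $\Q$, where $C$ has genus $g\ge2$ and $Y$ is $\P^1$ or an elliptic curve. Let $D_B(\pi)$ be the set of squarefree $d$ with $|d|<B$ such that $\Q(\sqrt d)$ is the splitting field of an unramified fibre of $\pi$ above a point of $Y(\Q)$. When $Y=\P^1$, these are the twists counted in Granville's conjecture. We call a Galois orbit of branch points \textbf{critical} if it has exactly $2g-2$ elements.

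\begin{theorem}\label{thm:covers}
Assume GRH, and suppose that each Galois orbit of branch points of $\pi$ has at most $2g-2$ elements. Let $\kappa$ be the number of orbits, with critical orbits counted twice.
\begin{enumerate}
\item There is a constant $A=A(\pi)$ such that, uniformly for $R\ge0$,
\[ \#\{d\in D_B(\pi):\omega(d)\le R\}\ll_{\pi,\eps} B^{1-1/\kappa+\eps}\exp(AR\log_2B\log_3B). \]
\item There is a constant $c=c(\pi)>0$ such that $|D_B(\pi)|\ll_\pi B^{1-c/\log_3B}$.
\item If $Y$ is an elliptic curve, then $|D_B(\pi)|\ll_{\pi,\eps}B^{1-1/\kappa+\eps}$.
\end{enumerate}
\end{theorem}

When $Y$ is elliptic there are only $2g-2$ branch points, so the hypothesis on orbits always holds. This leads to a power saving in Theorem \ref{thm:BT}.

\begin{corollary}\label{cor:nonhyp}
Assume GRH, and let $C/\Q$ be a curve of genus at least $3$ that is not geometrically hyperelliptic. For some $\delta>0$, the number of squarefree $d$ with $|d|<B$ and $C(\Q(\sqrt d))\ne C(\Q)$ is $O(B^{1-\delta})$.
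\end{corollary}

We also describe $\Phi(K)$ for a typical quadratic field. This does not need GRH. It is a short deduction from Theorem \ref{thm:BT} and the recent preprint \cite{OAI} on Goldfeld's conjecture.

\begin{theorem}\label{thm:typical}
For $100\%$ of squarefree $d$, ordered by $|d|$, the set $\Phi(\Q(\sqrt d))$ consists of Mazur's $15$ groups and those genus $1$ groups whose sign in \eqref{eq:signs} is $-1$. Each of the $32$ possible lists occurs with positive density. The equality $\Phi(\Q(\sqrt d))=\Phi(\Q)$ holds with density $2159/73728$.
\end{theorem}

Here is an outline of the proofs and of the paper. Theorem \ref{thm:typical} is proved in Section \ref{sec:genus1}, and Theorem \ref{thm:covers} in Section \ref{sec:covers}. For the latter, descent splits $d$ into one factor for each orbit of branch points. We fix every factor except a large one, and count the possibilities for that one.

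If its orbit is not critical, the points lie on a few curves of genus at least $2$, and a uniform version of Faltings's theorem bounds their number. If its orbit is critical, they lie on a curve of genus $1$, which may have infinitely many rational points. This is the main case. We construct about $\log B$ primes $\ell$ for which the group orders of this curve over $\F_\ell$ all divide one small integer. The Mordell--Weil group then has a small image modulo all these primes at once. Hence the unknown factor has few possible vectors of Legendre symbols, and character sums finish the count.

The importance of common factors among group orders is familiar from the Mordell--Weil sieve of Bruin and Stoll \cite{BS} and from Poonen's heuristic \cite{Poo}. We produce them by adapting a pigeonhole argument of Prachar \cite{Pra}, which was also used by Adleman, Pomerance and Rumely \cite{APR}.

Section \ref{sec:16} specialises to $X_1(16)$. We do not reach Granville's exponent $1/3$, and we obtain no new bound for $X_1(13)$ or $X_1(18)$. These points are discussed in Sections \ref{sec:granville} and \ref{sec:future}.

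\section{The genus 1 cases}\label{sec:genus1}

In this section we prove Theorem \ref{thm:typical}. Let $E$ be one of the five modular curves of genus $1$. These are elliptic curves of analytic rank zero, with conductors $11$, $14$, $15$, $20$ and $24$. Write $E^d$ for the quadratic twist of $E$ by $d$.

The torsion subgroup of $E$ grows in only finitely many quadratic fields, and the five corresponding groups are maximal in the list of Kamienny, Kenku and Momose. So, apart from finitely many $d$, the group attached to $E$ lies in $\Phi(\Q(\sqrt d))$ exactly when $E^d(\Q)$ has positive rank; compare \cite{KN}. We use the following result on these ranks.

\begin{theorem}[\cite{OAI}]\label{thm:goldfeld}
For every elliptic curve $E/\Q$, the average analytic rank of $E^d$ over squarefree $d$ with $|d|<B$ tends to $1/2$ as $B\to\infty$.
\end{theorem}

Let $\leg dp_{\pm}$ be the Legendre symbol, modified to take the value $\pm1$ when $p\mid d$. Define signs $\alpha,\beta,\gamma$ by the table
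\[
\begin{array}{c|cccc}
d & 1 \bmod 8 & 5\bmod 8 & 3\bmod 4 & \text{even}\\ \hline
(\alpha,\beta,\gamma) & (+,+,+) & (-,+,-) & (+,-,+) & (+,-,-)
\end{array}
\]

\begin{lemma}\label{lem:signs}
The root numbers of the twists by $d$ of the five curves are
\begin{equation}\label{eq:signs}
\begin{gathered}
w_{11}=\sgn(d)\leg d{11}_-,\qquad w_{14}=\sgn(d)\,\alpha\leg d7_-,\qquad w_{15}=\sgn(d)\leg d3_+\leg d5_-,\\
w_{2,10}=\sgn(d)\,\beta\leg d5_+,\qquad w_{2,12}=\sgn(d)\,\gamma\leg d3_+.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We use the standard formulas for local root numbers \cite{Roh}. Let $\chi=\prod\chi_v$ be the character of $\Q(\sqrt d)$. If $E$ has good reduction at $p$, then $w_p(E^d)=\chi_p(-1)$. Since $w(E)=1$ and $\prod_v\chi_v(-1)=1$, we get
\[ w(E^d)=\sgn(d)\prod_{p\text{ bad}}\epsilon_p,\qquad \epsilon_p:=\chi_p(-1)\,w_p(E^d)\,w_p(E). \]
At a prime of multiplicative reduction, $\epsilon_p$ equals $\chi_p(p)$ if $\chi_p$ is unramified, and $-a_p(E)$ otherwise. For the five curves in order, the relevant coefficients are
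\[ a_{11}=1;\qquad a_2=-1,\ a_7=1;\qquad a_3=-1,\ a_5=1;\qquad a_5=-1;\qquad a_3=-1. \]

It remains to find $\epsilon_2$ for the conductors $20$ and $24$. It depends only on the class of $d$ in $\Q_2^\times/\Q_2^{\times2}$. By the tables in \cite{Cre}, the twists of the first curve by $-1,2,-2$ have conductors $80,320,320$ and root numbers $+,+,-$. For the second curve they have conductors $48,192,192$ and root numbers $+,+,+$. This determines $\epsilon_2$ on four classes. The other four follow, because an unramified quadratic twist multiplies $w_2$ by $(-1)^f$, where $f$ is the conductor exponent at $2$. The resulting values are $\beta$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Each sign in \eqref{eq:signs} is $-1$ for half of all $d$. Theorem \ref{thm:goldfeld} therefore forces $E^d$ to have analytic rank at most $1$ for $100\%$ of $d$. For such $d$, the rank is positive exactly when the root number is $-1$, by Gross--Zagier and Kolyvagin \cite{GZ,Kol}. Theorem \ref{thm:BT} removes the three genus $2$ groups. This proves the first assertion.

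For a random squarefree $d$, the sign of $d$ and its classes at $2,3,5,7,11$ are independent. Take $d>0$ with $d\equiv1\pmod4$ and $d$ prime to $1155$. Choosing in turn $\leg d5$, $\leg d3$, $d\bmod 8$, $\leg d7$ and $\leg d{11}$ lets us prescribe $w_{2,10}$, $w_{15}$, $w_{2,12}$, $w_{14}$ and $w_{11}$. Hence all $32$ lists have positive density.

Finally, an odd prime $p$ divides $d$ with probability $1/(p+1)$, and the two nonzero values of $\leg dp$ are equally likely. The four columns of the table have probabilities $\frac16,\frac16,\frac13,\frac13$. Within these columns, all five signs are $+1$ with probabilities
\[ \frac{1925}{73728},\qquad \frac{594+2275}{73728},\qquad \frac{1755}{73728},\qquad \frac{1155+1170}{73728}. \]
Where two summands appear, they come from $d>0$ and $d<0$. The weighted sum is $2159/73728$.
\end{proof}

\section{Twists of double covers}\label{sec:covers}

In this section we prove Theorem \ref{thm:covers} and Corollary \ref{cor:nonhyp}. Implied constants may depend on $\pi$ and $\eps$.

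Write $\Q(C)=\Q(Y)(\sqrt\varphi)$, and let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_n$ be the decomposition of the branch locus into Galois orbits. Then $|\Sigma|=2g+2$ if $Y=\P^1$, and $|\Sigma|=2g-2$ if $Y$ is elliptic. We ignore the finitely many $t\in Y(\Q)$ that are zeros or poles of $\varphi$. For any other $t$, let $d(t)$ be the squarefree part of $\varphi(t)$.

Fix a finite set $S_0$ of primes, containing $2$, outside which $Y$, $\varphi$ and $\pi$ have good reduction and the points of $\Sigma$ stay distinct. For $p\notin S_0$, at most one of the intersection numbers $(t\cdot\Sigma_i)_p$ is nonzero, and their sum has the same parity as $v_p(\varphi(t))$. Let $d_i(t)$ be the product of the primes $p\notin S_0$ for which $(t\cdot\Sigma_i)_p$ is odd. Then
\begin{equation}\label{eq:factor}
d(t)=d_0(t)\,d_1(t)\cdots d_n(t),
\end{equation}
where $d_0(t)$ is a squarefree integer supported on $S_0$.

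We use the following standard consequence of $2$-descent. Let $\mathcal A$ be a fixed abelian variety over a fixed number field $L$. If $\mathcal A'$ is its twist by a quadratic character ramified at $k$ primes, then
\begin{equation}\label{eq:rank}
\rk\mathcal A'(L)\ll k+1.
\end{equation}
Indeed $\mathcal A'[2]\cong\mathcal A[2]$, and the $2$-Selmer group consists of classes unramified outside $k+O(1)$ places.

\subsection{Orbits that are not critical}

Here we combine descent in the style of Darmon and Granville \cite{DG} with a uniform bound for twists.

\begin{theorem}[Silverman \cite{Sil}]\label{thm:silverman}
Let $D$ be a curve of genus at least $2$ over a number field $L$. Every twist $D'$ of $D$ over $L$ satisfies $|D'(L)|\ll_{D,L}7^{\rk\Jac(D')(L)}$.
\end{theorem}

\begin{lemma}\label{lem:noncritical}
Suppose that $|\Sigma_i|<2g-2$. For each nonzero integer $e$, there are $O(|e|^\eps)$ points $t\in Y(\Q)$ with $d(t)/d_i(t)=e$.
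\end{lemma}

\begin{proof}
First let $Y=\P^1$. There are five distinct points $\theta_0,\dots,\theta_4$ in $\Sigma\setminus\Sigma_i$. Let $L$ be the splitting field of $\Sigma$. For $1\le j\le4$, choose a function $\psi_j$ over $L$ with divisor $(\theta_j)-(\theta_0)$.

Outside a fixed finite set of primes of $L$, the valuation of $\psi_j(t)$ can be odd only at primes dividing $e$. So there are $\exp(O(\omega(e)+1))$ possibilities for the classes $\delta_j$ of the $\psi_j(t)$ in $L^\times/L^{\times2}$. Given these classes, $t$ lifts to an $L$-point of the curve
\[ \delta_jw_j^2=\psi_j\qquad(1\le j\le4), \]
which is a twist of a fixed curve of genus $5$. Its Jacobian is isogenous to a product of quadratic twists of fixed abelian varieties by products of the $\delta_j$. By \eqref{eq:rank} and Theorem \ref{thm:silverman}, it has $\exp(O(\omega(e)+1))$ points over $L$. The total is $O(|e|^\eps)$.

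Now let $Y$ be elliptic, and choose $\theta\in\Sigma\setminus\Sigma_i$. Write $t=t_0+2t'$, with $t_0$ in a fixed set of representatives of $Y(\Q)/2Y(\Q)$. Choose $\theta'$ with $t_0+2\theta'=\theta$, and let $P_1,P_2,P_3$ be the points of order $2$. Over a fixed number field $L$ there is a function $\psi$ with divisor
\[ (\theta'+P_1)+(\theta'+P_2)-(\theta')-(\theta'+P_3). \]
Multiplication by $2$ is \'etale at odd primes of good reduction. Hence, outside a fixed finite set, the valuation of $\psi(t')$ at $\mathfrak p$ is $\pm(t\cdot\theta)_{\mathfrak p}$. This is even unless $\mathfrak p\mid e$. We conclude as before, using the twists of the genus $3$ curve $w^2=\psi$.
\end{proof}

\subsection{Primes whose group orders divide a small integer}

In this subsection we fix an elliptic curve $E/\Q$, a finite Galois extension $L/\Q$, and a conjugacy class $\mathcal C\subseteq\Gal(L/\Q)$. The estimates may depend on these data, but they are uniform in the twisting parameter $e$.

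\begin{lemma}\label{lem:density}
There is a set $\mathcal Q$ of primes, of positive density, with the following property. Let $e$ be a squarefree integer and let $m$ be a product of distinct primes in $\mathcal Q$. Then the primes $\ell$ with Frobenius class $\mathcal C$ and $m\mid\#E^e(\F_\ell)$ have density $\gg2^{-\omega(m)}/m$.
\end{lemma}

\begin{proof}
If $E$ has complex multiplication, we may enlarge $L$ to contain the CM field and replace $\mathcal C$ by a class above it. Let $\mathcal Q$ consist of all sufficiently large primes, where in the CM case we keep only those that split in the CM field. By Serre's open image theorem and its CM analogue \cite[Sections 4.4 and 4.5]{Ser72},
\[ \Gal(L(E[m])/L)=\prod_{q\mid m}G_q. \]
Here $G_q=\GL_2(\F_q)$ in the non-CM case, and $G_q$ is the diagonal torus in the CM case.

Fix $\sigma\in\mathcal C$, and let $\chi$ be the character of $\Q(\sqrt e)$. Consider the elements $\tau$ of $\Gal(L(\sqrt e,E[m])/\Q)$ that extend $\sigma$. Call $\tau$ good if it has the eigenvalue $\chi(\tau)$ on $E[q]$ for every $q\mid m$. An unramified prime $\ell$ of good reduction whose Frobenius is good satisfies $m\mid\#E^e(\F_\ell)$. So it suffices to show that the proportion of good $\tau$ is at least $\prod_{q\mid m}(q+1)^{-1}$.

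Suppose that $E$ has CM and that $\sigma$ is nontrivial on the CM field. Then $\tau$ is antidiagonal on each $E[q]$. If its determinant is $-1$, it has both eigenvalues $1$ and $-1$. This happens at every $q\mid m$ with probability $\prod(q-1)^{-1}$, as required.

In all other cases, put $H=\prod_{q\mid m}\{h\in G_q:\det h\text{ is a square}\}$. The group $\Gal(L(\sqrt e,E[m])/L(\sqrt e))$ is the kernel of a character of $\prod G_q$ of order at most $2$. This character is invariant under conjugation by $\Gal(\overline\Q/\Q)$, so it factors through the determinants. (In the CM case, use that complex conjugation swaps the two diagonal entries.) The kernel therefore contains $H$.

The elements $\tau$ thus fall into cosets of $H$, and $\chi$ is constant on each coset. Among the $q^3-q$ matrices in $\GL_2(\F_q)$ with a given determinant, at least $q^2-q$ have any given nonzero eigenvalue. Among the $q-1$ diagonal matrices with a given determinant, at least one does. Each coset therefore contains the required proportion of good elements.
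\end{proof}

We need the Chebotarev theorem in the following form, due to Lagarias and Odlyzko; see \cite[Th\'eor\`eme 4]{Ser81}. Assume GRH, and let $L'/\Q$ be Galois of degree $n'$. Given a union of conjugacy classes of density $\rho$, the number of primes up to $x$ with Frobenius in that union is
\begin{equation}\label{eq:cheb}
\rho\left(\operatorname{Li}(x)+O\bigl(\sqrt x\,(\log|\operatorname{disc}L'|+n'\log x)\bigr)\right),
\end{equation}
with an absolute implied constant.

\begin{proposition}\label{prop:prachar}
Assume GRH. Let $s$ be a large integer, and let $e$ be squarefree with $\log|e|\le s$. Then there are a set $S$ of $s$ primes and a positive integer $M$ such that:
\begin{enumerate}
\item each $\ell\in S$ lies outside $S_0$, does not divide $e$, is a prime of good reduction for $E$, and has Frobenius class $\mathcal C$;
\item $\#E^e(\F_\ell)$ divides $M$ for every $\ell\in S$;
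\item $\log M\ll\log s\log_2s$, and $\log\ell\ll\log s\log_2s$ for every $\ell\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_0$ be the product of the first $w=\lceil3\log s\rceil$ primes of $\mathcal Q$, and put $X=(M_0s)^{10}$. Since $\mathcal Q$ has positive density, $\log X\ll\log s\log_2s$.

Let $m\mid M_0$. The field $L(\sqrt e,E[m])$ has degree $O(m^4)$, and is unramified outside $em$ and a fixed set of primes. By \cite[Proposition 6]{Ser81}, the logarithm of its absolute discriminant is $O(m^4(s+\log m))$. For $x=mX$, the error term in \eqref{eq:cheb} is therefore $o(\operatorname{Li}(x))$, uniformly in $m$ and $e$.

By Lemma \ref{lem:density}, there are $\gg2^{-\omega(m)}X/\log X$ primes $\ell\le mX$ with Frobenius class $\mathcal C$ and $m\mid\#E^e(\F_\ell)$. This stays true after we discard the $O(s)$ primes that violate (1). Summing over $m\mid M_0$, we obtain
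\[ \gg(3/2)^wX/\log X \]
pairs $(m,\ell)$.

For each pair, $k=\#E^e(\F_\ell)/m$ is a positive integer, and $k\le2X$ by the Hasse bound. Hence some value of $k$ is shared by
\[ \gg(3/2)^w/\log X\gg s^{6/5}/\log X \]
pairs. This exceeds $s$ when $s$ is large. The primes in these pairs are distinct, because $\ell$ and $k$ determine $m$. Let $S$ consist of $s$ of them, and take $M=kM_0$.
\end{proof}

\subsection{Prescribed Legendre symbols}

The product of the primes just constructed will be larger than any fixed power of $B$. Under GRH this causes no difficulty.

\begin{lemma}\label{lem:symbols}
Assume GRH. Let $S$ be a set of at least $2\log B$ odd primes with $\sum_{\ell\in S}\log\ell\ll\log B\,(\log_2B)^2$, and fix signs $\epsilon_\ell$ for $\ell\in S$. For $1\le U\ll B$, the number of integers $b$ with $|b|\le U$ and $\leg b\ell=\epsilon_\ell$ for all $\ell\in S$ is $O(U^{1/2}B^\eps)$.
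\end{lemma}

\begin{proof}
The number in question is
\[ \ll\sum_{b\ne0}\exp(-|b|/U)\prod_{\ell\in S}\frac{1+\epsilon_\ell\leg b\ell}{2}\ll2^{-|S|}U+\max_\chi\Bigl|\sum_{b\ge1}\chi(b)\exp(-b/U)\Bigr|. \]
Here $\chi$ runs over the nontrivial primitive quadratic characters whose conductor divides $Q=\prod_{\ell\in S}\ell$. The first term is $O(1)$.

Fix $0<\eta<1/4$. Under GRH we have
\[ \log L(\tfrac12+\eta+iu,\chi)\ll_\eta\bigl(\log(Q(|u|+2))\bigr)^{1-2\eta}; \]
see \cite[Theorem 5.19]{IK}. Our hypothesis gives $(\log Q)^{1-2\eta}=o(\log B)$. Hence $L(\frac12+\eta+iu,\chi)\ll_\eta B^\eta(|u|+2)$, and
\[ \sum_{b\ge1}\chi(b)\exp(-b/U)=\frac1{2\pi i}\int_{(1/2+\eta)}L(z,\chi)\Gamma(z)U^z\,dz\ll_\eta U^{1/2+\eta}B^\eta. \]
Taking $\eta$ small proves the lemma.
\end{proof}

\subsection{The Mordell--Weil sieve for a critical orbit}

Suppose that $\Sigma_i$ is critical. To each $t$ we attach squarefree integers $e(t)$ and $b(t)$, and a point on a curve $Z_{e(t)}$ of genus $1$.

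\begin{itemize}
\item If $Y=\P^1$, then $\Sigma\setminus\Sigma_i$ has four points. So $C$ has a model $y^2=G(x,z)F(x,z)$, where $G$ is a binary quartic and $F$ is an irreducible form of degree $2g-2$ vanishing on $\Sigma_i$. For $t=(x:z)$, let $e(t)$ and $b(t)$ be the squarefree parts of $G(x,z)$ and $F(x,z)$. Let $Z_e$ be the curve $ey^2=G(x,z)$, and let $E=\Jac(Z_1)$.
\item If $Y$ is elliptic, then $\Sigma_i=\Sigma$. Put $e(t)=1$, $b(t)=d(t)$ and $Z_1=E=Y$.
\end{itemize}

In both cases $t$ lifts to $Z_{e(t)}(\Q)$, and $\Jac(Z_e)=E^e$. The pair $(e(t),b(t))$ determines $d(t)$, and
\begin{equation}\label{eq:sizes}
|b(t)|\asymp d_i(t),\qquad |e(t)|\asymp|d(t)|/d_i(t),\qquad \omega(e(t))\le\omega(d(t))+O(1).
\end{equation}

\begin{proposition}\label{prop:sieve}
Assume GRH. Let $|e|\ll B$ and $1\le U\ll B$, and put $r=\rk E^e(\Q)$. As $t$ runs over the points with $e(t)=e$, the number of distinct values $b(t)$ with $|b(t)|\le U$ is
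\[ \ll U^{1/2}B^\eps\exp\bigl(O(r\log_2B\log_3B)\bigr). \]
The constant in the exponential depends only on $\pi$.
\end{proposition}

\begin{proof}
Let $L$ be the splitting field of $\Sigma_i$. Its Galois group acts transitively on $\Sigma_i$, and $|\Sigma_i|\ge2$. By Jordan's theorem, some conjugacy class $\mathcal C$ acts without fixed points. Apply Proposition \ref{prop:prachar} with $s=\lceil2\log B\rceil$ to obtain $S$ and $M$.

Let $\ell\in S$. By the choice of $\mathcal C$, no point of $\Sigma_i$ reduces to a point of $Y(\F_\ell)$. The field $\Q(\sqrt{b(t)})$ splits the fibre above $t$ of a fixed double cover of $Y$ branched only along $\Sigma_i$. This cover is \'etale above the reduction of $t$. It follows that $\ell\nmid b(t)$, and that $\leg{b(t)}\ell$ depends only on $t\bmod\ell$.

We may assume that $Z_e$ has a rational point. Taking it as origin identifies $Z_e$ with $E^e$, compatibly with reduction at each $\ell\in S$. Since $M$ annihilates every group $E^e(\F_\ell)$, the reduction map factors as
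\[ E^e(\Q)\longrightarrow E^e(\Q)/ME^e(\Q)\longrightarrow\prod_{\ell\in S}E^e(\F_\ell). \]
The middle group has at most $M^{r+2}$ elements. So the vector of symbols $\leg{b(t)}\ell$, for $\ell\in S$, takes at most $M^{r+2}$ values, however large the height of $t$ may be.

By Lemma \ref{lem:symbols}, each vector accounts for $O(U^{1/2}B^\eps)$ integers $b$. The result follows because $\log M\ll\log_2B\log_3B$.
\end{proof}

\subsection{Counting the twists}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Put $\kappa_i=2$ if $\Sigma_i$ is critical and $\kappa_i=1$ otherwise, so that $\sum\kappa_i=\kappa$. Let $d=d(t)\in D_B(\pi)$. By \eqref{eq:factor}, some index $i\ge1$ satisfies $d_i(t)\gg|d|^{\kappa_i/\kappa}$. For this index,
\[ |d|/d_i(t)\ll B^{1-\kappa_i/\kappa}. \]
We count the possible $d$ separately for each $i$.

If $\Sigma_i$ is not critical, then Lemma \ref{lem:noncritical} leaves $O(B^{1-1/\kappa+\eps})$ possibilities for $t$, and hence for $d$.

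If $\Sigma_i$ is critical, then \eqref{eq:sizes} gives $|e(t)|\ll B^{1-2/\kappa}$ and $|b(t)|\ll B/|e(t)|$. When $\omega(d)\le R$, the rank of $E^{e(t)}(\Q)$ is $O(R+1)$ by \eqref{eq:rank}. By Proposition \ref{prop:sieve}, the number of such $d$ is
\[ \ll B^\eps\exp(AR\log_2B\log_3B)\sum_{0<|e|\ll B^{1-2/\kappa}}\Bigl(\frac B{|e|}\Bigr)^{1/2}. \]
The sum is $O(B^{1-1/\kappa})$, which proves (1). If $Y$ is elliptic, the only rank that occurs is that of $Y(\Q)$. No condition on $\omega(d)$ is then needed, which proves (3).

For (2), put $\eta=1/(2A\kappa)$ and $R=\lfloor\eta\log B/(\log_2B\log_3B)\rfloor$. By (1), there are $O(B^{1-1/(2\kappa)+\eps})$ elements of $D_B(\pi)$ with $\omega(d)\le R$. The number of all squarefree $d$ with $|d|<B$ and $\omega(d)>R$ is at most
\[ \frac{2B}{R!}\Bigl(\sum_{p<B}\frac1p\Bigr)^R=B\exp\bigl(-(1+o(1))R\log_2B\bigr)=B^{1-(\eta+o(1))/\log_3B}. \]
So (2) holds with $c=\eta/2$.
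\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonhyp}]
We follow the reduction in \cite[Section 2.2]{BT}. A quadratic point and its conjugate give a rational point of the symmetric square $C^{(2)}$. This surface embeds in $\Jac(C)$, since $C$ is not hyperelliptic. It is not a translate of an abelian subvariety, since its differences generate $\Jac(C)$ and the genus is at least $3$. By Faltings's theorem \cite{Fal}, all but finitely many of its rational points lie on finitely many elliptic curves $Y\subset C^{(2)}$ defined over $\Q$.

For each such $Y$, pull back $C\times C\to C^{(2)}$ and normalise, to obtain a double cover $C'\to Y$. If $C'$ is geometrically reducible, it accounts for finitely many quadratic fields. Otherwise $C'$ dominates $C$, so it has genus at least $3$, and Theorem \ref{thm:covers}(3) applies.
\end{proof}

\section{\texorpdfstring{$X_1(16)$}{X1(16)}}\label{sec:16}

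In this section we prove Theorem \ref{thm:main}. In homogeneous form, the model of \cite{KN} is
\[ X_1(16):\ y^2=xz(x^2+z^2)(x^2+2xz-z^2). \]
Let $\pi$ be the map to $\P^1$ given by $(x:z)$. Krumm \cite{Kru} showed that every noncuspidal quadratic point lies above $\P^1(\Q)$, and the Weierstrass points are cusps; see \cite[Section 4]{BD}. Hence $T_B(16)\subseteq D_B(\pi)$.

The branch points form four orbits, of sizes $1,1,2,2$. The last two are critical, so $\kappa=6$. Part (1) is now Theorem \ref{thm:covers}(2). Part (2) is Theorem \ref{thm:covers}(1) with $R=\log B/(\log_2B)^2$, for which the exponential factor is $B^{o(1)}$.

For part (3), suppose that $|d(t)|$ is a prime outside $S_0$. By \eqref{eq:factor} it equals some $d_i(t)$, so $d(t)/d_i(t)=\pm1$. If $\Sigma_i$ is not critical, Lemma \ref{lem:noncritical} leaves finitely many $t$. If $\Sigma_i$ is critical, then $e(t)$ is bounded, and Proposition \ref{prop:sieve} leaves $O(B^{1/2+\eps})$ values of $d$. This completes the proof of Theorem \ref{thm:main}.

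\begin{remark}\label{rem:ranks}
The condition on $\omega(d)$ in part (2) is used only to bound the ranks of the twists of
\[ y^2=x(x^2+1)\qquad\text{and}\qquad y^2=x(x^2+2x-1). \]
For the twists by $e$, descent gives rank $O(\log|e|/\log_2|e|)$. If these ranks are $o(\log|e|/(\log_2|e|\log_3|e|))$, then our proof gives $|T_B(16)|\ll B^{5/6+\eps}$ under GRH.
\end{remark}

\section{Comparison with Granville's conjecture}\label{sec:granville}

We recall the prediction that motivates these bounds.

\begin{conjecture}[Granville, Conjecture 1.3 in \cite{Gra}]
Let $\pi:C\to\P^1$ be a double cover over $\Q$ of genus $g\ge2$. Then $|D_B(\pi)|$ is asymptotic to a positive constant times $B^{1/(g+1)}$.
\end{conjecture}

Stewart and Top \cite{ST} proved the lower bound $B^{1/(g+1)}/(\log B)^2$. In the other direction, Granville \cite[Theorem 1.1]{Gra} showed that the $abc$-conjecture implies
\begin{equation}\label{eq:abc}
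|x|,|z|\ll|d(t)|^{1/(2g-2)+\eps}
\end{equation}
for $t=(x:z)$ in lowest terms. Counting all such $t$ gives $|D_B(\pi)|\ll B^{1/(g-1)+\eps}$, which says nothing when $g=2$.

Our exponents lie between these bounds and the trivial one in the case of $X_1(16)$, and our proof uses no height bound. If a height bound is available, Lemma \ref{lem:noncritical} alone gives a power saving for this curve.

\begin{proposition}
The $abc$-conjecture implies that $|T_B(16)|\ll B^{3/4+\eps}$.
\end{proposition}

\begin{proof}
Let $\Sigma_1$ and $\Sigma_2$ be the branch points $x=0$ and $z=0$. Up to bounded factors, $d_1(t)$ and $d_2(t)$ are the squarefree parts of $x$ and $z$. If one of them exceeds $B^{1/4}$, then Lemma \ref{lem:noncritical} leaves $O(B^{3/4+\eps})$ points $t$.

Otherwise we use \eqref{eq:abc} with $H=B^{1/2+\eps}$. There are $O((HB^{1/4})^{1/2})$ integers of size $O(H)$ whose squarefree part is $O(B^{1/4})$. So there are $O(B^{3/4+\eps})$ pairs $(x,z)$.
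\end{proof}

\section{Future research}\label{sec:future}

The main case left open is that of a hyperelliptic curve with an orbit of more than $2g-2$ Weierstrass points. It includes $X_1(13)$ and $X_1(18)$, whose defining sextics are irreducible. Removing such an orbit leaves a curve of genus $0$, and there is no finitely generated group to sieve.

It would also be desirable to dispense with GRH. Its essential use is in Proposition \ref{prop:prachar}, which needs primes $\ell$ with $m\mid\#E(\F_\ell)$ when $\ell$ is only a fixed power of $m$. For a CM curve, supersingular primes reduce this to a question about arithmetic progressions. The first curve in Remark \ref{rem:ranks} has CM, but the second does not.

Finally, the factor $\log_3B$ in Theorem \ref{thm:main}(1) reflects the maximal order of the divisor function, since the integer $M$ in our construction has at least $\log B$ divisors. A slight improvement on the descent bound for ranks, as in Remark \ref{rem:ranks}, would remove it.

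\begin{thebibliography}{Ser81}

\bibitem[APR]{APR} L. M. Adleman, C. Pomerance and R. S. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. 117 (1983), 173--206.

\bibitem[BD]{BD} B. S. Banwait and M. Derickx, \emph{Torsion subgroups of elliptic curves over quadratic fields and a conjecture of Granville}, arXiv:2401.14514.

\bibitem[BT]{BT} M. Barcau and G. C. Turcas, \emph{Quadratic fields and new points on curves}, arXiv:2612.34903.

\bibitem[BS]{BS} N. Bruin and M. Stoll, \emph{The Mordell--Weil sieve: proving non-existence of rational points on curves}, LMS J. Comput. Math. 13 (2010), 272--306.

\bibitem[Cre]{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, second edition, Cambridge University Press, 1997.

\bibitem[DG]{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995), 513--543.

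\bibitem[Fal]{Fal} G. Faltings, \emph{The general case of S. Lang's conjecture}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem[Gra]{Gra} A. Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. 2007, rnm027.

\bibitem[GZ]{GZ} B. H. Gross and D. B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[Kam]{Kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992), 221--229.

\bibitem[KN]{KN} S. Kamienny and F. Najman, \emph{Torsion groups of elliptic curves over quadratic fields}, Acta Arith. 152 (2012), 291--305.

\bibitem[KM]{KM} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. 109 (1988), 125--149.

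\bibitem[Kol]{Kol} V. A. Kolyvagin, \emph{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser, 1990, 435--483.

\bibitem[Kru]{Kru} D. Krumm, \emph{Quadratic points on modular curves}, PhD thesis, University of Georgia, 2013.

\bibitem[Maz]{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem[OAI]{OAI} OpenAI, \emph{The mean analytic rank of quadratic twists of elliptic curves}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Poo]{Poo} B. Poonen, \emph{Heuristics for the Brauer--Manin obstruction for curves}, Experiment. Math. 15 (2006), 415--420.

\bibitem[Pra]{Pra} K. Prachar, \emph{\"Uber die Anzahl der Teiler einer nat\"urlichen Zahl, welche die Form $p-1$ haben}, Monatsh. Math. 59 (1955), 91--97.

\bibitem[Roh]{Roh} D. E. Rohrlich, \emph{Elliptic curves and the Weil--Deligne group}, in Elliptic curves and related topics, CRM Proc. Lecture Notes 4, 1994, 125--157.

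\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem[Ser81]{Ser81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem[Sil]{Sil} J. H. Silverman, \emph{A uniform bound for rational points on twists of a given curve}, J. London Math. Soc. 47 (1993), 385--394.

\bibitem[ST]{ST} C. L. Stewart and J. Top, \emph{On ranks of twists of elliptic curves and power-free values of binary forms}, J. Amer. Math. Soc. 8 (1995), 943--973.

\bibitem[Trb]{Trb} A. Trbovi\'c, \emph{Torsion groups of elliptic curves over quadratic fields $\Q(\sqrt d)$, $0<d<100$}, Acta Arith. 192 (2020), 141--153.

\bibitem[Yap]{Yap} J. W. Yap, \emph{A new proof of Merel's uniform boundedness theorem}, arXiv:2611.39721.

\end{thebibliography}
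\end{document}
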